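# Deterministic Geometric Sampling in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known deterministic constructions of ε-nets and ε-approximations for a given point set take time exponential in its dimension. We remove this exponential dependence for halfspaces, balls, and axis-parallel boxes. For halfspaces and balls, we reduce any $n$ points in $\mathbb R^d$ to an ε-approximation of size $2^{\tilde O(d^{63/64})}$ in time $2^{\tilde O(d^{63/64})}n$. For boxes we give a tradeoff between time and size, in which subexponential time already yields nearly linear size.

## 1 Introduction

Suppose that a large table of records, each with $d$ numerical attributes, must be replaced by a smaller one. Users will form weighted sums of the attributes and ask what fraction of the records exceed some cutoff. A random sample will probably answer all such questions accurately. But the sample might be unlucky, and the obvious way to check it is to try exponentially many weightings. Can we find a sample that is certain to work, without an exponential search?

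Formally, a multiset $S$ of points from $P$ is an *ε-approximation* for a family of ranges if every range contains the same fraction of $S$ as of $P$, to within ε. It is then also an *ε-net*: it meets every range containing more than an ε fraction of $P$. Random samples of size polynomial in $d/\varepsilon$ have these properties for halfspaces, balls, and boxes [VC, HW]. Deterministic constructions of such samples are a principal tool for derandomizing geometric algorithms.

### 1.1 New Results

We give the following deterministic algorithms.

- For halfspaces and balls, we find an $O(d^{-1/50})$-approximation of size $2^{\tilde O(d^{63/64})}$ in time $2^{\tilde O(d^{63/64})}n$. We assume nothing about margins, precision, or general position.
- For boxes, any fixed ε, and any integer $2\le r\le d^{2/3}$, we find an ε-approximation of size $d\cdot2^{O(\sqrt r\log r)}$ in time $2^{O((d/r)\log r)}n$, after sorting the coordinates.

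The notations $\tilde O$ and $\tilde\Omega$ hide powers of $\log d$. We use a real RAM with square roots and polynomial-time diagonalization of symmetric matrices. We do not achieve polynomial time, and our samples for halfspaces are much larger than random ones.

### 1.2 Relation to Previous Work

Matoušek [Ma] showed how to construct ε-approximations in linear time in any fixed dimension. Chazelle and Matoušek [CM], and Brönnimann, Chazelle, and Matoušek [BCM], obtained size $\mathrm{poly}(d/\varepsilon)$ in time $(d/\varepsilon)^{O(d)}n$. Their bound applies to halfspaces and to intersections of two halfspaces, and we use it in low-dimensional subspaces.

Har-Peled and Jones [HJ] point out that polynomial dependence on $d$ is open even in special cases. It is known for certain fixed point sets, such as a full grid or cube [LLSZ, RS]. For halfspaces on arbitrary points, we know of no earlier deterministic algorithm that produces a net of size $2^{o(d)}$ in time $2^{o(d)}n$.

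Several ingredients come from elsewhere. Sandwiching by polynomials is familiar in pseudorandomness [Ba]. Repeated use of Forster's normalization [Fo] to classify points of large margin appears in [HKLM, DTK]. Our two-party formulation follows the style of protocols for disjointness under product distributions [BFS] and for low-rank matrices [Lo]. Lemma 3 is a form of Clarkson's triangulation of a sampled arrangement [Cl]. Section 2.4 removes dense caps as in data-dependent hashing [AR], and uses the Stein identity that underlies FastICA [Hy].

For boxes we combine containers [KW] with approximate inclusion–exclusion [LN]. Diakonikolas, Kane, and Ren [DKR] used a similar division into heavy and light points to learn disjunctions in randomized time $2^{\tilde O(d^{1/3})}$.

## 2 Halfspaces

The following standard fact comes from applying the method of conditional expectations to Hoeffding's inequality.

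**Lemma 1.** *Given $K\ge2$ functions from $P$ to $[-1,1]$, we can find in time $n\,\mathrm{poly}(K,1/\eta)$ a multiset of $O(\eta^{-2}\log K)$ points that preserves all their means to within $\eta$.*

There are too many halfspaces to use this directly. We will instead trap each of them between two functions from a linear space of subexponential dimension.

### 2.1 Conversations

Append a coordinate 1 to every point, and let $d$ now denote the new dimension. Every halfspace induces a function $\operatorname{sign}z$ on $P$, where $z(a)=\langle a,x\rangle$ is nonzero on $P$.

Assume that $d$ is large and, until Theorem 1, that $n\le2^{d^2}$. Put
$$B=d^{63/64},\qquad \delta=d^{-30}.$$
Call an object *explicit* if it can be computed without knowing $x$ in time $2^{\tilde O(B+\log n)}$.

We describe our construction as a deterministic conversation between Alice, who holds a uniformly distributed $a\in P$, and Bob, who holds $x$. Each message is chosen from an explicit list. Its *cost* is the binary logarithm of the list's length, or 1 if that is larger. Alice's rules must be explicit. Bob's need only exist, since the algorithm will try all of his messages.

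The *state* is the set of points consistent with the messages so far, and the *mass* of a subset is its fraction of the state. The coordinates on a state may be changed. When the conversation stops, its *loss* is the infimum of $\mathbb E(p_+-p_-)$ over polynomials of degree at most $B$, in the current coordinates, with $p_-\le\operatorname{sign}z\le p_+$ on the state. The loss never exceeds 2.

**Lemma 2.** *Suppose a conversation has worst-case cost $\tilde O(B)$, and expected loss less than ε for every $x$. Then there is an explicit $(\varepsilon+1/d)$-approximation of size $2^{\tilde O(B)}$.*

**Proof.** Build the tree of all $2^{\tilde O(B)}$ transcripts. For each leaf, multiply the indicator of its state by every monomial of degree at most $B$. This gives $K=2^{\tilde O(B)}$ functions. By Gaussian elimination, as in Carathéodory's theorem, find a probability measure on at most $K+1$ points of $P$ that preserves their means exactly.

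For any $x$, the leaves consistent with Bob's strategy partition $P$. Their polynomials combine into lower and upper bounds on $\operatorname{sign}z$. These bounds lie in the span of our functions, and their means differ by less than ε. Thus the new measure preserves the mean of $\operatorname{sign}z$ to within ε. Finally, round its weights to multiples of $1/(d(K+1))$. ∎

The conversation proceeds in rounds, each starting with a normalization. Given nonzero vectors spanning $\mathbb R^D$, the deterministic strongly polynomial algorithm of Dadush and Ramachandran [DR] finds one of two things:

- a proper subspace $V$ containing more than a $\dim V/D$ fraction of them, or
- an invertible linear map after which the vectors, rescaled to unit length, satisfy
$$I/2\preceq D\,\mathbb E[aa^T]\preceq2I.\tag{1}$$

By recursing into $V$, we obtain (1) for at least a $1/d$ fraction of the state. Extracting at most $d$ such pieces covers half of the state. Alice names her piece, and the round ends if she is in none. Bob transforms $x$ so that signs are preserved.

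From now on, assume (1) in dimension $D\le d$. For a subset $X$ of the state, define
$$\mathrm{wt}(X)=D\Pr[a\in X],\qquad H_X=D\,\mathbb E[1_X\,aa^T].$$
The *energy* of a vector is
$$\mathrm{en}(x)=D\,\mathbb E\min(\langle a,x\rangle^2,1).$$
Write $[s]$ for $s$ clipped to $[-1,1]$.

### 2.2 Describing Vectors of Low Energy

We first show that $\tilde O(m)$ bits describe the large values of any vector of energy $m$.

**Lemma 3.** *For a subspace $L$ of dimension at most $q=\tilde O(B)$, there is an explicit list of $2^{\tilde O(q)}$ pairs $(u',Z)$, where $Z$ has mass at most $\delta$, with the following property. For each $u\in L$ there is a pair such that, for $a\notin Z$, no multiple of $\delta$ in $[-d,d]$ lies strictly between $\langle a,u\rangle$ and $\langle a,u'\rangle$.*

**Proof.** Project the state onto $L$. Use [BCM] to find a $(\delta^2/d^4)$-net $N$ for intersections of two open halfspaces. In $L\times\mathbb R$, form the arrangement of the coordinate hyperplanes and the hyperplanes $\langle b,u\rangle=\theta s$, for $b\in N$ and each multiple $\theta$ of $\delta$ in $[-d,d]$.

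Choose a point in the relative interior of each nonzero face. The cones generated by these points along maximal chains of faces cover the space. With $h=\mathrm{poly}(d)$ hyperplanes, there are at most $(2h)^{q+1}$ such cones.

For each cone meeting $s=1$, choose a point $(u',1)$ in it. Put $a$ in $Z$ if, for some $\theta$, the form $\langle a,u\rangle-\theta s$ is positive on one generator and negative on another. A fixed $\theta$ and ordered pair of generators define an intersection of two open halfspaces that misses $N$. A union bound therefore gives $Z$ mass at most $\delta$. For a given $u$, use a cone containing $(u,1)$. ∎

Let $k=\lceil\log_2(1/\delta)\rceil$.

**Lemma 4.** *For $1\le R^2=\tilde O(B)$, there is an explicit list of $2^{\tilde O(R^2)}$ vectors of length at most $R$ such that every $e$ with $|e|\le R$ has a listed $s$ satisfying $\mathbb E(8\langle a,e-s\rangle)^{2k}\le\delta$.*

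**Proof.** Write $\|v\|=(\mathbb E\langle a,v\rangle^{2k})^{1/2k}$. Let $\Pi$ have $\ell=O(k^2R^2)$ rows and $4k$-wise independent entries $\pm\ell^{-1/2}$, generated from a seed of $\tilde O(1)$ bits.

The error $\langle\Pi a,\Pi e\rangle-\langle a,e\rangle$ is quadratic in these entries, with mean zero and variance at most $2R^2/\ell$. By hypercontractivity, its $L_{2k}$ norm is $O(kR/\sqrt\ell)$. So some seed gives $\|e-\Pi^T\Pi e\|\le1/200$.

Rounding $\Pi e$ to inverse polynomial precision gives a list of $2^{\tilde O(R^2)}$ vectors $s_0$, one of which has $\|e-s_0\|\le1/100$. Replace each $s_0$ by a minimizer $s$ of the convex function $\|s-s_0\|$ over $|s|\le R$, computed to accuracy $1/100$. Then some $s$ has $\|e-s\|\le1/32$, which suffices. ∎

We also need very small samples. Let $S$ be a multiset of unit vectors and $1/\mathrm{poly}(d)\le\lambda\le1/100$. A *λ-sample* consists of $\lceil c\lambda^{-1}D\log d\rceil$ uniform, $O(\log d)$-wise independent draws from $S$, for a large constant $c$. Its seed has length $\tilde O(\log|S|)$. Hats will denote quantities measured on this sample.

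For each fixed $X$, with probability at least $0.99$,
$$H_X/2-\lambda I\preceq\hat H_X\preceq2H_X+\lambda I,\tag{2}$$
where $H_X$ is measured on $S$. To see this, conjugate by $(H_X+\lambda I)^{-1/2}$, so that each summand has norm at most $1/(c\log d)$. The matrix Bernstein inequality [Tr] bounds an even trace moment of the deviation, of order $O(\log d)$. That moment is the same as under full independence, and Markov's inequality gives (2).

**Lemma 5.** *For $1\le m\le\min(D,B)$, there is an explicit list of $2^{\tilde O(m)}$ pairs $(y,Z)$, with $\mathrm{en}(y)=O(m)$ and $Z$ of mass at most $\delta$. For every $x$ of energy at most $m$, some pair and some vector $e$ satisfy*
$$|e|=O(\sqrt m),\qquad \mathbb E(8\langle a,e\rangle)^{2k}\le\delta,$$
$$\big|[\langle a,y+e\rangle]-[\langle a,x\rangle]\big|\le\delta\quad\text{for all }a\notin Z.$$

**Proof.** Consider the $(1/100)$-samples of the state. By (2) and Markov's inequality, one of them has $\hat H\succeq I/5$ and gives $x$ energy $O(m)$. Let $J$ consist of its points with $|\langle a,x\rangle|\ge1$. There are $\tilde O(m)$ of these. Write
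$$x=u+e_0,\qquad u=\hat H^{-1}\hat H_Jx,\qquad e_0=\hat H^{-1}\hat H_{J^c}x.$$
Then $u\in\hat H^{-1}\operatorname{span}J$. Since $\hat H_{J^c}\preceq\hat H$, we also have $|e_0|^2\le5x^T\hat H_{J^c}x=O(m)$.

Enumerate all seeds and all choices of $J$. Apply Lemma 3 to $u$ and Lemma 4 to $e_0$, and set $y=u'+s$ and $e=e_0-s$. These satisfy the displayed conditions. Together with (1), the conditions imply $\mathrm{en}(y)=O(m)$, so we may discard pairs of larger energy.

This list is too long, because the seeds have length $\tilde O(\log n)$. Use Lemma 1 to find a multiset $S$ of size $\mathrm{poly}(d)$ that preserves, to within $\delta$, the second moments of the state and the means of $1_Z$ and $[\langle a,y\rangle]^2$ for all listed pairs. Outside $Z$,
$$[\langle a,x\rangle]^2\le3\big([\langle a,y\rangle]^2+\langle a,e\rangle^2+\delta^2\big).$$
So *every* $x$ of energy at most $m$ has energy $O(m)$ on $S$.

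Now repeat the construction, drawing the small samples from $S$ but still applying Lemmas 3 and 4 to the whole state. The seeds have length $\tilde O(1)$, and the list has the claimed size. ∎

We call $(y,Z)$ a *proxy* for $x$. Its *target* is
$$T(y)=\{a:|\langle a,y\rangle|\ge1/2\}.$$
The target has weight $O(m)$, and contains all but $2\delta$ of the mass of $\{|z|\ge1\}$.

To *resolve* a target, Bob names the proxy. If $a\in T(y)\setminus Z$, Alice reports the sign $\sigma$ of $\langle a,y\rangle$ and they stop. Otherwise the round ends. This costs $\tilde O(m)$. The polynomials $\sigma\pm2(8\langle a,e\rangle)^{2k}$ show that it contributes at most $4\delta$ to the expected loss.

### 2.3 Filters

Resolving a target costs $\tilde O(m)$ and succeeds with probability about $m/D$. Repeating this alone would cost about $D$ bits. We save by first checking, cheaply, whether Alice is likely to be in the target.

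A *filter* for $T$ is an exchange that ends by accepting or rejecting. We resolve $T$ only on acceptance. The filter's *price* is
$$\frac{\text{cost}+m\Pr[\text{accept}]}{\Pr[\text{accept and }a\in T]}.$$
If a filter is described using random choices, some fixed choice has price at most the ratio of the averages. Bob names that choice, and we include this in the cost.

In the next two lemmas, $T$ comes from an explicit family. For the explicit family of sets $X$ used in each proof, Lemma 1 supplies a multiset $S$ of size $\mathrm{poly}(d)$. It preserves to within $\delta$ the means of $1_X$, $1_Xa_i$, and $1_Xa_ia_j$, including for the whole state. All main terms below are at least $d^{-10}$, so these errors affect only constant factors.

**Lemma 6.** *If $\operatorname{tr}H_T^2\ge1$, then $T$ has a filter of cost $\tilde O(1)$ and price $\tilde O\big((D+m\,\mathrm{wt}(T))/\operatorname{tr}H_T^2\big)$.*

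**Proof.** From a short seed, generate $\lfloor D/8\rfloor$ pairwise independent pairs $(b_j,r_j)$, uniform in $S\times\{\delta,2\delta,\dots,1\}$. Alice reports the first $j$, if any, with $\langle a,b_j\rangle^2\ge r_j$. Bob accepts if $b_j\in T$.

Each trial succeeds with probability at most $3/D$. By pairwise independence, the acceptance probability for a given $a$ is $\Theta(a^TH_Ta)$, up to a negligible additive error. Averaging over $a$ gives $\Pr[\text{accept}]=O(\mathrm{wt}(T)/D)$. It also gives $\Pr[\text{accept and }a\in T]=\Omega(\operatorname{tr}H_T^2/D)$. ∎

**Lemma 7.** *Let $\mathrm{wt}(T)=O(m)$ and $\theta^{-2}=\tilde O(B)$. Suppose that, for some unit vector $v$, the points of $T$ with $|\langle a,v\rangle|\ge\theta$ have weight at least $w_0\ge3$. Put $\gamma_0=w_0\theta^2$. Then $T$ has a filter of cost $\tilde O(m/\gamma_0)$ and price*
$$\tilde O\big(\gamma_0^{-2}(D/\sqrt{w_0}+\sqrt{Dm})\big).$$

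**Proof.** Bob announces $\theta$, rounded down to a power of two. Choose the sign of $v$ so that at least half of the given weight has $\langle a,v\rangle\ge\theta$. Apply Lemma 4 to $v/\theta$, and let $X=\{a\in T:\langle a,s\rangle\ge1/2\}$. This set belongs to an explicit family.

Let $X$ have weight $w$ and mean $\mu$. Then $w\ge w_0/3$ and $|\mu|\ge\theta/4$, so $\gamma=w|\mu|^2=\Omega(\gamma_0)$. By (1), $\gamma\le2$.

Put $h=\sqrt{w(1+wm/D)}$. If $\operatorname{tr}H_X^2\ge h$, apply Lemma 6 to $X$.

Otherwise, Bob names $j=\lceil h/\gamma\rceil$ independent points of $S\cap X$, with average $g$. For $a$ uniform in $X$,
$$\mathbb E\langle a,g\rangle=|\mu|^2,\qquad \mathbb E\langle a,g\rangle^2\le\frac{2|\mu|^2}{w}+\frac{h}{jw^2}\le\frac{3|\mu|^2}{w}.$$
By the Paley–Zygmund inequality, $\langle a,g\rangle\ge|\mu|^2/2$ with probability $\Omega(\gamma)$.

Bob also names a power of two between $|\mu|^2/4$ and $|\mu|^2/2$. Alice accepts if $\langle a,g\rangle$ is at least this number. Thus $\Pr[\text{accept and }a\in X]=\Omega(\gamma w/D)$. Since $\mathbb E|g|^2\le|\mu|^2+1/j$, Markov's inequality and (1) give
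$$\Pr[\text{accept}]=O\big((w+w^2/h)/(\gamma D)\big).$$
The price is $\tilde O(\gamma^{-2}(Dh/w+m+mw/h))$, which is within the stated bound. ∎

When neither filter is useful, we show that the target is nearly determined by a short description. Put $t=D^{1/64}$.

**Lemma 8.** *If $t^{31}\le m\le t^{32}$, every target of weight $\tilde\Omega(m)$ from Lemma 5 has a filter of price $\tilde O(D/t)$.*

**Proof.** Let $T=T(y)$. If $\operatorname{tr}H_T^2\ge t$, use Lemma 6. Otherwise put $\lambda=10^{-6}/t$ and start with $W=T$. While $H_W$ has a unit eigenvector $v$ with eigenvalue above $\lambda$, remove from $W$ the set
$$X=\{a\in W:\langle a,v\rangle^2\ge\lambda/(2\,\mathrm{wt}(T))\}.$$
Each removed set has $v^TH_Xv\ge\lambda/2$. Since $\sum_X\operatorname{tr}H_X^2\le\operatorname{tr}H_T^2<t$, there are $O(t^3)$ removals.

If a removed set has weight at least $m/t^5$, Lemma 7 applies with $\gamma_0=\Omega(t^{-6})$. Its price is
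$$\tilde O\big(t^{12}(Dt^{5/2}/\sqrt m+\sqrt{Dm})\big)=\tilde O(D/t).$$

We are left with an explicit family of vectors $y$ whose targets split as $G\cup W$, where
$$\mathrm{wt}(G)=O(m/t^2),\qquad\operatorname{tr}H_G^2<t,\qquad H_W\preceq\lambda I.$$
Use Lemma 1 to find $S$ preserving the weights and matrices of these sets, the energies of these vectors, and the second moments of the state. Call $y$ *good* for a λ-sample of $S$ if:

- $\hat H\succeq I/5$, $\hat H_G\preceq2H_G+2\lambda I$, and $\hat H_W\preceq4\lambda I$;
- $y$ has sample energy $O(m)$; and
- $G$ contains $\tilde O(m/t)$ sample points.

By (2) and Markov's inequality, each $y$ is good for some seed. Bob names such a seed and the sample points in $G$, at cost $\tilde O(m/t)$. Let $\mathcal Y$ be the explicit set of good vectors with this description.

All members of $\mathcal Y$ have the same $\hat H_G$. The span $U$ of its eigenvectors with eigenvalue above $1/20$ has dimension at most $q=\lceil3600t\rceil$. By exhaustive search, choose $y_1,\dots,y_j\in\mathcal Y$ whose projections on $U$ form a basis of maximum volume for the span of all the projections. This takes time $2^{\tilde O(mt)}$. Cramer's rule gives coefficients $|c_i|\le1$ for which
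$$v=y-\sum_i c_iy_i\quad\text{is orthogonal to }U.$$

Let $O$ consist of the sample points outside the targets of $y,y_1,\dots,y_j$. The energy bounds give $v^T\hat H_Ov=O(q^2m)$. On the other hand,
$$v^T\hat H_Ov\ge\big(1/5-1/20-4(q+1)\lambda\big)|v|^2\ge|v|^2/10.$$
Therefore $|v|=O(t\sqrt m)$.

Let $A$ be the set where $|\langle a,y_i\rangle|\ge1/(4q)$ for some $i$. Alice knows $A$, and its weight is $O(t^3m)$. If $A$ contains half of $T$, accepting exactly on $A$ has price $\tilde O(D/t+t^3m)$.

Otherwise, $|\langle a,v\rangle|\ge1/4$ on half of $T$. In this case Bob skips the description and uses Lemma 7, with $w_0=\tilde\Omega(m)$ and $\gamma_0=\tilde\Omega(t^{-2})$. Both prices are $\tilde O(D/t)$. ∎

### 2.4 Reducing the Variance

Filters save nothing when $m$ is close to $D$. In that case we either determine $z$ accurately, or make it so evenly distributed that polynomials approximate its sign. Set
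$$\omega=d^{1/14},\qquad\Lambda=D^{3/5},\qquad R=\sqrt{D\omega},$$
$$M=\lceil c\,\omega^2D^{4/5}\rceil,\qquad\kappa=16\mathrm e\,\omega^2/M,$$
where $c$ is a large constant. We assume $D>B$.

Suppose that Bob holds an affine function $f$ with $\operatorname{Var}f\le d^2$ and $|[f]-[z]|\le2\delta$ on the state. This subsection does not require (1).

We work in phases. Let $\Sigma_0$ be the covariance matrix at the start of a phase, restricted to the affine hull of the state. Let $v_0$ be the variance of $f$ at that time. For the current covariance $\Sigma$, put
$$\bar a=(\Sigma+\Sigma_0)^{-1/2}(a-\mathbb Ea),\qquad C=\mathbb E[\bar a\bar a^T]\preceq I.$$
Write $f=\mathbb Ef+\nu Y$, where $Y=\langle\bar a,u\rangle$, $\nu\ge0$, and $|u|=1$. Initially $\nu^2=2v_0$. By the law of total covariance, Alice's messages do not increase $\nu^2$ in expectation.

We pay for her messages with the potential
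$$\Psi=\ln\det(\Sigma+\Sigma_0)-\ln\det\Sigma_0.$$
It is nonnegative, initially at most $D\ln2$, and concave in the distribution. Suppose a message $J$ gives $\bar a$ conditional mean $\mu_J$ and covariance $C_J$, and put $A_J=I-C+C_J$. The expected decrease of $\Psi$ is
$$\mathbb E|\mu_J|^2+\mathbb E\operatorname{tr}(A_J-I-\ln A_J).\tag{3}$$
Both terms are nonnegative. Alice uses two kinds of messages.

**Cap messages.** Set aside the points with $|\bar a|>R$, which have mass at most $1/\omega$. Then repeatedly set aside any cap $\{a:\pm\langle\bar a,\bar b\rangle\ge s\}$ of remaining points that has mass at least $d^{-7}\mathrm e^{-2\kappa s}$. Here $b$ is a remaining point and $s\in\{\Lambda,2\Lambda,4\Lambda,\dots\}$. Call the final remainder $\mathcal K$.

If the caps have total mass above $1/\omega$, those for some single $s$ have mass $\tilde\Omega(1/\omega)$. Alice names which of these contains her point, if any. This costs $\tilde O(1+\kappa s)$. Each such cap has mean of length at least $s/R$, so (3) is $\tilde\Omega(s^2/(D\omega^2))$. The cost per unit of potential is $\tilde O(D\omega^2/\Lambda^2)$.

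**Covariance messages.** Consider the positive semidefinite quadratic form
$$Q(\phi)=\big\|\mathbb E[\phi(a)(\bar a\bar a^T-C)]\big\|_F^2.$$
The deterministic algorithm of Alon and Naor [AN] maximizes a bilinear form over sign vectors to within a constant factor. It therefore does the same for $Q$. If the resulting $\phi$ has $Q(\phi)\ge\Lambda$, Alice sends $\phi(a)$.

This decreases $\Psi$ by $\Omega(\Lambda)$ in expectation. By concavity, it is enough to check the noisier message that equals $\pm1$ with probability $1/2\pm\phi(a)/4$. For that message, $A_J\preceq3I$ and $\|A_J-I\|_F\ge\sqrt{Q(\phi)}/3-3$. Now use (3) and the inequality $s-1-\ln s\ge(s-1)^2/6$ on $(0,3]$.

Together, these messages have expected cost $\tilde O(D^2\omega^2/\Lambda^2)=\tilde O(M)$ per phase. Call the state *regular* when neither applies. In a regular state, $\mathcal K$ has mass at least $1-2/\omega$, and $Q(\phi)=O(\Lambda)$ whenever $|\phi|\le1$. Moreover, for independent $a$ and $b$,
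$$\mathbb E\big[1_{a,b\in\mathcal K}\,|\langle\bar a,\bar b\rangle|^3\,\mathrm e^{\kappa|\langle\bar a,\bar b\rangle|}\big]=O(\Lambda D).\tag{4}$$
Indeed, inner products of magnitude below $\Lambda$ contribute $O(\Lambda\operatorname{tr}C^2)$. Each range $[s,2s)$ contributes $O(s^3d^{-7})=O(1/d)$, because no cap remains.

**Lemma 9.** *Suppose the state is regular, and $\Pr[|Y-y_1|\le1/\omega]\ge200/\omega$ for some multiple $y_1$ of $1/\omega$. At cost $\tilde O(M)$, Bob can name a subspace of dimension at most two on which $u$ has projection of length at least $1/17$.*

**Proof.** Define
$$F(s)=\frac2\pi\int_0^s\frac{\sin^2r}{r^2}\,dr.$$
This function increases from $-1$ to $1$, and $F'\ge0.45$ on $[-1,1]$. The Fourier transform of $F'$ is nonnegative and supported on $[-2,2]$, so $|F^{(r)}|\le2^r$.

Let $p(y)=\sum p_jy^j$ be the degree-$M$ Taylor polynomial of $F(\omega(y-y_1))$ at zero. For $|y|\le R$, the error in its $r$th derivative is at most
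$$(2\omega)^r\,\frac{(2\omega R)^{M-r+1}}{(M-r+1)!}.\tag{5}$$
The fraction is exponentially small when $r\le M/2$, and is at most $\mathrm e^{2\omega R}\le2^r$ otherwise. Hence $|p^{(r)}|\le2(4\omega)^r$ on this interval. The hypothesis gives $\zeta=\mathbb E[1_{\mathcal K}\,p'(Y)]\ge80$.

Take a space of $\mathrm{poly}(d)$ vectors $\xi$ with 4-wise independent coordinates, equal to $\pm\sqrt3$ with probability $1/6$ each and to zero otherwise. Their moments through order four are those of a standard Gaussian. Reweight this space by $(1+\langle\xi,u\rangle)^2/2$. The result is a probability distribution with mean $u$ and covariance $I$.

Bob names $y_1$ and $M$ vectors $\xi_1,\dots,\xi_M$ from this space, with average $\bar\xi$. Let $U_j$ denote the average of all products of $j$ distinct arguments. Alice computes
$$V=\mathbb E_a\Big[1_{\mathcal K}\,\bar a\sum_jp_j\,U_j\big(\langle\bar a,\xi_1\rangle,\dots,\langle\bar a,\xi_M\rangle\big)\Big].$$
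The subspace is $\operatorname{span}(V,C\bar\xi)$.

To see that a good message exists, draw the $\xi_i$ independently from the reweighted distribution, and put $\eta_i=\xi_i-u$. Expanding about $u$ gives $V=\sum_rV_r$, where
$$V_r=\mathbb E_a\Big[1_{\mathcal K}\,\bar a\,\frac{p^{(r)}(Y)}{r!}\,U_r\big(\langle\bar a,\eta_1\rangle,\dots,\langle\bar a,\eta_M\rangle\big)\Big].$$

Since $C\preceq I$, we have $|V_0|\le2$. Next, $V_1$ differs from $\zeta C(\bar\xi-u)$ by a vector of mean square length
$$Q(1_{\mathcal K}\,p'(Y))/M=O(\omega^2\Lambda/M)=o(1).$$

Terms of different orders are uncorrelated. The expected product of the factors $U_r$ for points $a$ and $b$ is $\langle\bar a,\bar b\rangle^r/\binom Mr$. Using $r!\binom Mr\ge(M/\mathrm e)^r$ and (4), we obtain
$$\mathbb E\Big|\sum_{r\ge2}V_r\Big|^2\le4\sum_{r\ge2}\frac{\kappa^r}{r!}\,\mathbb E\big[1_{a,b\in\mathcal K}|\langle\bar a,\bar b\rangle|^{r+1}\big]=O(\kappa^2\Lambda D)=O(c^{-2}).$$

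Thus some message makes $g=C\bar\xi-V/\zeta$ satisfy $|g-Cu|\le3/80<1/16$. We will always have $u^TCu>1/8$ when this lemma is invoked, and we take this as part of its hypothesis. Then $\langle g,u\rangle\ge1/16$ and $|g|\le17/16$, which proves the claim. ∎

The players repeat the following steps, with Bob announcing the outcomes of his tests.

1. If $\operatorname{Var}f\le d^{-8}$, finish in a *concentrated* state.
2. If $\operatorname{Var}f\le(\nu^2+v_0)/8$, start a new phase.
3. If the state is not regular, Alice sends a cap or covariance message. Return to step 1.
4. If there is no $y_1$ as in Lemma 9, finish in a *diffuse* state.
5. Bob names the subspace from Lemma 9. Alice reports the projection of $\bar a$ on it to within $\delta$, or abandons the round if $|\bar a|>1/\delta$. Bob substitutes the reported value for that projection in $f$.

After step 2, we have $u^TCu=\operatorname{Var}f/\nu^2>1/8$, as Lemma 9 requires. We also have $\nu^2>v_0/8$.

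**Lemma 10.** *This procedure has expected cost $\tilde O(M)$. With probability $1-O(d^{-6})$, it finishes in a concentrated or diffuse state on which $|[f]-[z]|\le d^{-9}$.*

**Proof.** Step 5 decreases $\nu^2$ in expectation by at least $\nu^2/289$. So the values of $\nu^2$ at its executions in one phase have expected sum $O(v_0)$. Each exceeds $v_0/8$, so there are $O(1)$ executions in expectation. A phase therefore has expected cost $\tilde O(M)$.

The initial variance of the next phase, counted as zero if there is none, has expectation at most $3v_0/8$. Initial variances exceed $d^{-8}$, so the expected number of phases is $O(\log d)$.

Each execution of step 5 changes $f$ pointwise by at most $\nu\delta\le d^4\nu^2\delta$. The expected total change is $O(d^6\delta)$, and Markov's inequality applies. Each execution abandons the round with probability at most $D\delta^2$. ∎

In a diffuse state with this error bound, every interval of length $1/\omega$ contains $Y$ with probability $O(1/\omega)$. Alice reports whether $|\bar a|\le R$, and they stop.

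To bound the loss, put $s=\omega f/\nu$. Since $\nu\ge d^{-4}$, the signs of $s$ and $z$ agree whenever $|s|\ge1$. Also $|F(s)-\operatorname{sign}s|\le1/|s|$. By (5), the degree-$M$ Taylor polynomials in $Y$ of
$$F\big(s\pm(1+\sqrt\omega)\big)\pm2/\sqrt\omega$$
bound $\operatorname{sign}z$ from above and below where $|\bar a|\le R$. Their gap is $O(\omega^{-1/2})$ except where $|s|\le1+2\sqrt\omega$, and that set has mass $O(\omega^{-1/2})$. As $M\le B$, the expected loss is $O(d^{-1/28})$.

### 2.5 The Algorithm

**Lemma 11.** *From any state there is a round of worst-case cost $\tilde O(B)$ with the following property. If it stops the conversation with probability $p$, then its expected cost is $\tilde O(Bp)$, and it contributes $O(d^{-1/28}p)$ to the expected loss.*

**Proof.** Normalize as in Section 2.1. If $D\le B$, Bob scales $x$ so that $|z|\ge1$ throughout the state and uses Lemma 3 with $L=\mathbb R^D$. Outside $Z$, Alice can report the correct sign, and they stop with no loss.

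Otherwise, Bob scales $x$ to have energy $m_0=t^{31}$. Points with $|z|<1/D$ contribute at most $1/D$ to the energy. So, for some power of two $\tau\in[1/(2D),1]$, the set $X=\{|z|\ge\tau\}$ has weight $\tilde\Omega(m_0/\tau^2)$. Bob announces $\tau$. Put $m=\min(D,m_0/\tau^2)$, and note that $\mathrm{en}(x/\tau)\le m$.

*Case 1: $m\le t^{32}$.* Take a proxy for $x/\tau$. Its target contains almost all of $X$. Filter by Lemma 8, and resolve on acceptance.

*Case 2: $t^{32}<m\le t^{62}$.* Let $T$ again be the target of a proxy for $x/\tau$. Also take a proxy $(y_0,Z_0)$ for $x$ with parameter $m_0$, and let $e_0$ be its error vector. Every point of $X\setminus Z_0$ satisfies
$$|\langle a,y_0\rangle|\ge\tau/3\quad\text{or}\quad|\langle a,e_0\rangle|\ge\tau/3.$$

If the first inequality holds on a third of $X$, Bob names $y_0$ and Alice accepts when it holds. The accepted set has weight $O(m)$, so the price is $\tilde O(Dm_0/m+m)$.

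Otherwise, Lemma 7 applies to $T$ in direction $e_0$, with $\theta=\Omega(m^{-1/2})$ and $\gamma_0=\tilde\Omega(1)$. Both prices are $\tilde O(D/t)$. Resolve on acceptance.

*Case 3: $m>t^{62}$.* Now $X$ has mass $\tilde\Omega(t^{-2})$. Bob names $(y_0,Z_0)$ as above, and the round ends if $a\in Z_0$. Otherwise Alice reports $\langle a,y_0\rangle$, clipped to $[-d,d]$ and rounded to within $\delta$. Let $f$ be this value plus $\langle a,e_0\rangle$, and apply Lemma 10. If its conclusion fails, the round ends.

In a diffuse state, stop as described in Section 2.4. In a concentrated state, stop if $|\mathbb Ef|\ge\tau/2$. The polynomials
$$\operatorname{sign}(\mathbb Ef)\pm2\big(4(f-\mathbb Ef)/\tau\big)^2$$
then give loss $O(d^{-6})$. In the other concentrated states, Chebyshev's inequality shows that $X$ has mass $O(d^{-6})$. Hence $p=\tilde\Omega(t^{-2})$.

By Markov's inequality, this remains true if we abandon the round at cost $\tilde O(t^2M)$. The required cost bounds follow from $1/32+1/7+4/5<63/64$.

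In all cases, the cost bound implies $p\ge d^{-2}$. The additive errors of order $\delta$ and $d^{-6}$ are therefore absorbed. ∎

**Theorem 1.** *For any $n$ points in $\mathbb R^d$, we can deterministically compute an $O(d^{-1/50})$-approximation for halfspaces, of size $2^{\tilde O(d^{63/64})}$, in time $2^{\tilde O(d^{63/64})}n$.*

**Proof.** First suppose $n\le2^{d^2}$. Repeat the rounds of Lemma 11 until the conversation stops. Since it stops only once, the expected loss is $O(d^{-1/28})$. Likewise, from the start of any round, the expected remaining cost is at most some $B'=\tilde O(B)$. Choose $B'$ also to bound the cost of one round.

From any round boundary, with probability at least $1/2$ the conversation stops within further cost $2B'$. Otherwise it reaches another boundary within further cost $3B'$. Cutting it off at cost $3B'\lceil\log_2d\rceil$ therefore adds at most $2/d$ to the expected loss.

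Lemma 2 now gives an $O(d^{-1/28})$-approximation in time $2^{\tilde O(B+\log n)}$. By choosing the denominator when rounding, we can give it a fixed size $K=2^{\tilde O(B)}$, independent of $n$, with $K\ge2^B$.

For general $n$, divide the points into groups of size $K^2$ and replace each group by its approximation. As long as at least $dK^2$ points remain, discarding the last incomplete group adds error at most $1/d$. A pass takes $2^{\tilde O(B)}$ time per point, and divides the number of points by at least $K$.

After $O(d^{1/64}\log d)$ passes, either fewer than $dK^2$ points remain, or their number has fallen by a factor $d^{cd}$ for any desired constant $c$. In the second case, [BCM] finishes with error $1/d$ in time $O(n)$. The total error is
$$O(d^{1/64-1/28}\log d)=O(d^{-1/50}).\qquad∎$$

Lifting each point $a$ to $(a,|a|^2)$ turns balls into halfspaces.

**Corollary 1.** *For each fixed $\varepsilon>0$, ε-nets and ε-approximations for halfspaces and for balls can be computed within the size and time bounds of Theorem 1.*

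## 3 Boxes

Sort the points in both directions along every axis, giving $\ell=2d$ linear orders. A box $X$ excludes one prefix $A_j$ of each order. We first restrict attention to points that are excluded only a few times.

**Lemma 12.** *Given $\ell$ orders, an integer $1\le r\le\ell$, and $0<\eta<1/2$, we can list $2^{O((\ell/r)\log(2r)\log(1/\eta))}$ pairs $(G,Z)$ with $|Z|\le\eta n$, with the following property. For every box $X$, some pair has $X\subseteq G\cup Z$, and each point of $G$ lies in fewer than $r$ of the prefixes $A_j$.*

**Proof.** Maintain a set $Y\supseteq X$ and prefixes $W_j\supseteq A_j$, all initially equal to $P$. Let $Z$ consist of the points of $Y$ lying in at least $r$ of the $W_j$.

While $|Z|>\eta n$, choose $j$ with $|W_j\cap Z|\ge r|Z|/\ell$. Let $A$ be the shortest prefix of order $j$ with $|A\cap Z|\ge r|Z|/(2\ell)$. Branch on whether $A\subseteq A_j$. If so, delete $A$ from $Y$. If not, replace $W_j$ by $A$ without its last point. At the end, output $(Y\setminus Z,Z)$.

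The set $Z$ only shrinks. A positive answer removes an $r/(2\ell)$ fraction of it, so there are $O((\ell/r)\log(1/\eta))$ positive answers. After a negative answer, the same order cannot be chosen again until $|Z|$ has halved. So there are $O(\ell\log(1/\eta))$ negative answers. Counting the answer sequences gives the bound. ∎

**Theorem 2.** *For fixed ε and any integer $2\le r\le d^{2/3}$, we can deterministically compute an ε-approximation for boxes of size $d\cdot2^{O(\sqrt r\log r)}$, in time $2^{O((d/r)\log r)}n+O(dn\log n)$.*

**Proof.** Apply Lemma 12 with error $\varepsilon/10$. Divide the orders evenly into $g=\min(\ell,r^3)$ groups. For a given box, let $w(a)$ count the groups that exclude $a$. Then $w<r$ on the corresponding set $G$.

A Chebyshev polynomial gives a polynomial $p$ of degree $h\le\min(r,O(\sqrt r))$, with $p(0)=1$ and $|p(i)|\le\varepsilon/10$ for $i=1,\dots,r$. Its Newton expansion is
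$$p(w)=\sum_{j\le h}c_j\binom wj,\qquad|c_j|\le2^j.$$
By inclusion–exclusion, $p(w)$ is a combination of indicators of boxes $X'$ that each use at most $h$ groups. The coefficients have total magnitude at most $\Gamma=(5g)^h=2^{O(\sqrt r\log r)}$.

Put $\eta=\varepsilon/(100\Gamma)$. It suffices to preserve the mass of each $Z$ and each $G\cap X'$ to within $4\eta$. We find a small family of test sets that ensures this.

If $r\le d^{1/3}$, apply Lemma 12 to every choice of at most $h$ groups, with parameters 1 and $\eta$. This gives pairs with $G'\subseteq X'\subseteq G'\cup Z'$. There are $2^{O(d\log r/r^2)}$ pairs for each choice. Use the sets $Z$, $Z'$, and $G\cap G'$ as tests.

If $r>d^{1/3}$, first shorten each $A_j$ to a multiple of $\lceil\varepsilon n/(100\ell)\rceil$. The points lost from each prefix lie in a set of mass at most $\varepsilon/(100\ell)$, chosen from $O(d^2)$ fixed sets. Include those sets as tests. There are now only $d^{O(h)}$ possible boxes $X'$, so we can use all the sets $Z$ and $G\cap X'$ as tests too.

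Either way there are $2^{O((d/r)\log r)}$ tests. Apply Lemma 1 with error $\eta$. ∎

Taking $r=\lfloor d^{2/3}\rfloor$ makes both the size and the time per point $2^{\tilde O(d^{1/3})}$. Letting $r$ grow slowly gives size $d^{1+o(1)}$ with time $2^{o(d)}$ per point.

## 4 Conclusions

We have shown that, for fixed error, deterministic sampling for halfspaces, balls, and boxes does not need time exponential in the dimension.

The main remaining question is whether halfspaces admit a tradeoff like the one for boxes. Can a net of polynomial size be found in time $2^{o(d)}n$? Our approach would seem to require a conversation in which Alice says very little, while Bob still sends $o(d)$ bits.

We have not optimized the exponent $63/64$. Most of its weakness comes from Lemma 8, which adds up the errors of many targets to obtain one linear dependence. It would also be useful to know how small ε can be made while keeping the time subexponential.
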